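\documentclass{llncs}

\usepackage{amsmath,amssymb,enumerate}

\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\red}{\mathrm{red}}
\newtheorem{algo}{Algorithm}

\title{Efficient Dominating Sets for $H$-Free Bipartite Graphs: A Complete Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
An {\em efficient dominating} ({\em e.d.}) set of a graph $G=(V,E)$ is a set of vertices whose closed neighborhoods partition $V$. The ED problem is to decide whether $G$ has such a set. Let $P_k$ be the path with $k$ vertices, and let $S_{i,j,k}$ be the subdivided claw with legs of lengths $i,j,k$.

We determine the complexity of ED on $H$-free bipartite graphs for every graph $H$. If, for some $\ell$, $H$ is an induced subgraph of $S_{2,2,4}+\ell P_2$, $S_{3,3,3}+\ell P_2$, $\ell S_{2,2,2}$ or $\ell S_{1,3,3}$, then even the weighted problem is solvable in polynomial time. For every other $H$, ED is \NP-complete. The new algorithms compute maximum weight independent sets in the square of the input graph, after discarding choices that no e.d. set can make.

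This settles the cases $P_k$, $\ell P_5$ and $S_{1,1,k}$ left open by Brandst\"adt and Mosca. In particular, ED is \NP-complete on $(P_8,S_{1,1,5})$-free chordal bipartite graphs. Unless $\mathbb{P}=\NP$, this refutes two polynomial time results announced in preprints.
\end{abstract}

\section{Introduction and Basic Notions}\label{sec:intro}

A standard way to locate the border between easy and hard instances of a graph problem is to forbid one induced subgraph and ask for which choices the problem becomes tractable. We answer this question for efficient domination in bipartite graphs.

Let $G=(V,E)$ be a finite simple graph. A set $D\subseteq V$ is an {\em efficient dominating} ({\em e.d.}) set, or {\em perfect code}, if each closed neighborhood $N[v]$ contains exactly one vertex of $D$ \cite{BanBarSla1988,Biggs1973}. We call this vertex the {\em dominator} of $v$. The ED problem is to decide whether an e.d. set exists. In the weighted problem WED, each vertex $v$ has an integer cost $w(v)$, and we have to find an e.d. set of minimum cost or report that there is none. A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$.

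For general $H$-free graphs, the classification of ED was completed by the algorithms for $P_6$-free graphs in \cite{BraMos2016,LokPilLee2018}. For bipartite graphs it has remained open. ED is \NP-complete on bipartite graphs \cite{YenLee1996}, on chordal bipartite graphs \cite{LuTan2002}, and on bipartite graphs of maximum degree 3 and large girth \cite{BraMilNev2013,Nevri2014}. Brandst\"adt and Mosca \cite{BraMos2019} solved it in polynomial time on $H$-free bipartite graphs for $H=P_7$, $\ell P_4$ and $S_{2,2,4}$, and they named $P_8$, $\ell P_5$ and $S_{1,1,k}$ as open cases. Later preprints announce polynomial algorithms for $H=S_{1,3,3}$ \cite{BraMosS133}, $H=S_{1,1,5}$ \cite{BraMosS115} and $H=P_8$ \cite{BraMosP8}, and for $(S_{1,2,5},S_{3,3,3})$-free chordal bipartite graphs \cite{Bra2021}. The case $H=P_k$, $k\ge 9$, is posed as an open problem in \cite{BraMosP8}.

Let ${\cal H}$ be the class of all induced subgraphs of the graphs
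\[
S_{2,2,4}+\ell P_2,\qquad S_{3,3,3}+\ell P_2,\qquad \ell S_{2,2,2},\qquad \ell S_{1,3,3}\qquad(\ell\ge 1).
\]
We prove the following results:
\begin{enumerate}[$(i)$]
\item ED is \NP-complete on $H$-free bipartite graphs for every $H\notin{\cal H}$.
\item WED is solvable in polynomial time on $S_{3,3,3}$-free bipartite graphs.
\item For each fixed $\ell$, WED is solvable in polynomial time on $\ell S_{2,2,2}$-free and on $\ell S_{1,3,3}$-free bipartite graphs, and hence on $\ell P_7$-free bipartite graphs.
\end{enumerate}
Together with the known case $S_{2,2,4}$ and a known lemma on adding $P_2$, these results give the dichotomy (Theorem~\ref{theo:main}). Since $P_8,S_{1,1,5}\notin{\cal H}$, the main claims of \cite{BraMosS115,BraMosP8} are false unless $\mathbb{P}=\NP$. We use none of the four preprints.

Our starting point is the method of Brandst\"adt, Leitert and Rautenbach \cite{BraLeiRau2012}, who trace it to work of Leitert and of Milani\v c: with weights $|N[v]|$, the e.d. sets of $G$ are the independent sets of weight $|V|$ in the square $G^2$, and no independent set of $G^2$ is heavier. In \cite{BraLeiRau2012}, this is applied when the whole square belongs to a tractable class. Here we first restrict the search. For $(ii)$, we find a tree decomposition of $G^2$ on whose bags the e.d. sets have only polynomially many traces. For $(iii)$, we guess a bounded number of solution vertices. What remains of $G^2$ is then a bipartite graph or a line graph, apart from pieces whose solutions can be listed.

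\section{Further Basic Notions}\label{sec:notions}

\subsection{Notions and known results for graphs}

Throughout, $n=|V|$. For $U\subseteq V$, let $N[U]=\bigcup_{u\in U}N[u]$ and $N(U)=N[U]\setminus U$, and let $G[U]$ be the subgraph induced by $U$. We often identify an induced subgraph with its vertex set. The two {\em sides} of a bipartite graph are denoted by $A$ and $B$. A bipartite graph is {\em chordal bipartite} if all its induced cycles have length 4. A graph is {\em nest-free} if $N(u)\not\subseteq N(v)$ for all distinct vertices $u,v$.

Two vertices {\em conflict} if their distance in $G$ is 1 or 2. So no vertex conflicts with itself, and distinct vertices conflict exactly when they lie in a common closed neighborhood. The conflicting pairs are the edges of the {\em square} $G^2$.

We write $H+H'$ for the disjoint union and $\ell H$ for the disjoint union of $\ell$ copies of $H$. The tree $S_{i,j,k}$ consists of a {\em center} and three paths attached to it, the {\em legs}, which have $i$, $j$ and $k$ further vertices. We specify a copy by listing the center and then the legs. For example, $[c;\,a;\,b_1,b_2;\,d_1,d_2]$ is an $S_{1,2,2}$. Let ${\cal S}$ be the class of graphs in which every component is a path or some $S_{i,j,k}$.

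A {\em tree decomposition} of $G$ is a tree with a {\em bag} $\beta(t)\subseteq V$ at each node $t$, such that each edge of $G$ lies in a bag and, for each vertex, the nodes whose bags contain it form a nonempty subtree.

The {\sc Maximum Weight Independent Set} (MWIS) problem is solvable in polynomial time on bipartite graphs, by minimum cuts, and on line graphs of multigraphs, by weighted matching; see \cite{Schrijver2003}.

\begin{theorem}[\cite{FelHoo1991}]\label{theo:subcubic}
ED is \NP-complete for graphs of maximum degree $3$.
\end{theorem}

\subsection{Notions and known results for hypergraphs}

Let $(U,{\cal E})$ be a finite hypergraph. An {\em exact cover} is a subfamily of ${\cal E}$ that partitions $U$.

\begin{theorem}[\cite{GarJoh1979}, problem SP2]\label{theo:X3C}
Deciding the existence of an exact cover is \NP-complete for hypergraphs in which every hyperedge has three vertices and every vertex lies in at least one and at most three hyperedges.
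\end{theorem}

A set $Z\subseteq U$ is {\em shattered} if each subset of $Z$ equals $e\cap Z$ for some $e\in{\cal E}$. We need the $\varepsilon$-net theorem.

\begin{theorem}[Haussler, Welzl \cite{HauWel1987}, see Chapter 10 of \cite{Matousek2002}]\label{theo:net}
For every integer $h\ge1$ and every $\varepsilon>0$, there is an integer $k(h,\varepsilon)$ with the following property. If $(U,{\cal E})$ shatters no set of size $h$ and $\nu$ is a probability distribution on $U$, then some set of at most $k(h,\varepsilon)$ vertices meets all $e\in{\cal E}$ with $\nu(e)\ge\varepsilon$.
\end{theorem}

\section{Efficient Domination and the Square in General}\label{sec:general}

For $M\subseteq V$, we call $I\subseteq M$ {\em exact for $M$} if the sets $N[v]$, $v\in I$, partition $N[M]$. The exact sets for $V$ are the e.d. sets. Put
\[
\Lambda=1+\sum_{v\in V}|w(v)|\qquad\mbox{and}\qquad \omega(v)=\Lambda\,|N[v]|-w(v).
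\]
We use the method of \cite{BraLeiRau2012} in the following form. Its extension to costs is due to \cite{BraFicLeiMil2015}.

\begin{lemma}\label{lem:square}
Let ${\cal I}$ be a family of independent sets of $G^2[M]$ that contains all exact sets for $M$. If an exact set for $M$ exists, then every member of ${\cal I}$ of maximum $\omega$-weight is an exact set for $M$ of minimum cost.
\end{lemma}

\begin{proof}
For $I\in{\cal I}$, the sets $N[v]$, $v\in I$, are disjoint. Hence $\omega(I)=\Lambda|N[I]|-w(I)$. We have $|N[I]|\le|N[M]|$, with equality if and only if $I$ is exact. Finally, the costs of any two vertex sets differ by less than $\Lambda$.
\qed
\end{proof}

Next we remove vertices of $G^2$ that cannot be used. Our rule is a form of arc consistency \cite{Mackworth1977}. Related rules for forced and excluded vertices appear in \cite{BraMos2019}.

For $C\subseteq V$ and $u\in V$, let $C(u)=C\cap N[u]$. We call $C$ {\em reduced} if for all $c\in C$ and $u\in V$, some vertex of $C(u)$ does not conflict with $c$. Repeatedly deleting a vertex $c$ that violates this condition never removes a vertex of a reduced subset. Thus every set $C$ has a unique largest reduced subset $\red(C)$, and it can be computed in polynomial time. Every e.d. set is reduced, so
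\begin{equation}\label{eq:red}
\mbox{every e.d. set contained in $C$ is contained in $\red(C)$.}
\end{equation}

Let $C$ be reduced. A vertex of $C$ is {\em free} if it conflicts with some vertex of $C$, and {\em fixed} otherwise. We denote the set of free vertices by $C^\circ$, and we put $R=N[C\setminus C^\circ]$.

\begin{lemma}\label{lem:reduced}
Let $C$ be a nonempty reduced set in a bipartite graph $G$.
\begin{enumerate}[$(i)$]
\item If $u\in R$, then $C(u)$ consists of one fixed vertex. If $u\notin R$, then $C(u)$ consists of at least two free vertices. Every e.d. set $D\subseteq C$ contains all fixed vertices.
\item $V$ is the disjoint union of $R$ and $N[C^\circ]$. Every free vertex has a free neighbor.
\item If distinct $p,p'\in C$ have a common neighbor, then $p$ has a free neighbor that is not adjacent to $p'$.
\item If $u\notin C$ and $p,p'\in C(u)$ are distinct, then there is an induced path $(q,p,u,p',q')$ with $q,p,p',q'\in C^\circ$. In particular, every vertex $u\in N(R)$ is the middle vertex of such a path.
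\item If $C(u)\subseteq C(v)$, then $C(u)=C(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$: Since $C$ is nonempty and reduced, $C(u)\ne\emptyset$. Distinct vertices of $C(u)$ conflict, so if $C(u)$ contains a fixed vertex, it contains nothing else. Conversely, if $C(u)=\{c\}$, then no vertex of $C$ conflicts with $c$, because $C$ is reduced. So $c$ is fixed. The last statement holds since $C(c)=\{c\}$ for every fixed vertex $c$.

$(ii)$: The first statement follows from $(i)$. A free vertex $c$ is thus not in $R$, and $(i)$ gives a second free vertex in $C(c)$.

$(iii)$: Some $q\in C(p)$ does not conflict with $p'$. Since $p$ conflicts with $p'$, we have $q\neq p$. So $q$ is a neighbor of $p$, it is free, and it is not adjacent to $p'$.

$(iv)$: Apply $(iii)$ to $p,p'$ and to $p',p$ to get $q$ and $q'$. The path is induced because $G$ is bipartite. A vertex $u\in N(R)$ is not fixed, and by $(ii)$ it is not free. So $u\notin C$, and $|C(u)|\ge2$ by $(i)$.

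$(v)$: A vertex of $C(v)\setminus C(u)$ would conflict with all vertices of $C(u)$.
\qed
\end{proof}

To describe the effect of guessing a part $D'\subseteq V$ of a solution, we define
\[
C_{D'}=\red(\{v\in V\mid v\mbox{ conflicts with no vertex of }D'\}).
\]
From (\ref{eq:red}) and Lemma~\ref{lem:reduced} $(i)$, $(ii)$ we obtain:

\begin{corollary}\label{cor:guess}
Let $D$ be an e.d. set of a bipartite graph, let $D'\subseteq D$ and $C=C_{D'}$. Then $D\subseteq C$, and all vertices of $D'$ are fixed, so $N[D']\subseteq R$. If $R=V$, then $C=D$.
\end{corollary}

The next lemma is known. We recall the argument since we need it for bipartite graphs.

\begin{lemma}[\cite{BraGia2014}]\label{lem:P2}
If WED is solvable in polynomial time for $H$-free bipartite graphs, then the same holds for $(H+P_2)$-free bipartite graphs.
\end{lemma}

\begin{proof}
We may assume that the input graph has an induced copy $Q$ of $H$. Then $V\setminus N[Q]$ is independent. An e.d. set $D$ has at most $|Q|$ vertices in $N[Q]$, and a vertex outside $N[Q]$ belongs to $D$ exactly when it has no neighbor in $D\cap N[Q]$. Hence all e.d. sets can be listed in polynomial time.
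\qed
\end{proof}

\section{Efficient Domination in Bipartite Graphs: Hard Cases}\label{sec:hard}

Forbidden graphs outside ${\cal S}$ are handled by the standard subdivision argument (compare \cite{BraMilNev2013,Nevri2014}).

\begin{proposition}\label{prop:notS}
If $H\notin{\cal S}$, then ED is \NP-complete for $H$-free bipartite graphs.
\end{proposition}

\begin{proof}
Let $G'$ arise from a graph $G$ by replacing an edge $uv$ by a path $(u,a,b,c,v)$. An e.d. set $D$ of $G$ extends to one of $G'$: add $c$ if $u\in D$, add $a$ if $v\in D$, and add $b$ otherwise. Conversely, an e.d. set $D'$ of $G'$ contains exactly one of $a,b,c$. If it is $b$, then $u,v\notin D'$. If it is $c$, then $v\notin D'$ and $u$ is the dominator of $a$. The case of $a$ is symmetric. In each case, $D'\cap V(G)$ is an e.d. set of $G$.

Now take a graph of maximum degree 3 and, by repeating this operation, replace each edge by a path of length $6|V(H)|+4$. The resulting graph is bipartite, and all its induced subgraphs with $|V(H)|$ vertices belong to ${\cal S}$. So it is $H$-free, and Theorem~\ref{theo:subcubic} applies.
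\qed
\end{proof}

For $H\in{\cal S}$, we attach small gadgets to a large complete bipartite graph, whose edges destroy long induced paths. Graphs of this shape were used in \cite{BraCapMen2015,BreHorMunPaePau2022} to prove lower bounds on mim-width.

Let $(U,{\cal E})$ be a hypergraph as in Theorem~\ref{theo:X3C}. We construct a graph $\Gamma$, starting with the vertex set $U$ and no edges. For each hyperedge $e=\{u_1,u_2,u_3\}$ we add
\begin{itemize}
\item two new copies of $S_{1,3,3}$, called the {\em gadgets} of $e$, namely
\[
[s;\,t;\,x_1,p_1,q_1;\,x_2,p_2,q_2]\quad\mbox{and}\quad[s';\,t';\,x'_1,p'_1,q'_1;\,x'_2,p'_2,q'_2],
\]
\item a new vertex $y_e$ and the edges $y_et$ and $y_eq'_1$, and
\item the edges $q_1u_1$, $q_2u_2$ and $q'_2u_3$.
\end{itemize}
Let $X$ consist of the vertices $x_1,x_2,x'_1,x'_2$ of all hyperedges, and let $Y=U\cup\{y_e\mid e\in{\cal E}\}$. Finally, we add all edges between $X$ and $Y$.

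The graph $\Gamma$ is bipartite. One side consists of $X$ and the $t$- and $q$-vertices, the other of $Y$ and the $s$- and $p$-vertices. By construction:
\begin{enumerate}[(a)]
\item Every component of $\Gamma-Y$ is an $S_{1,3,3}$.
\item Every component of $\Gamma-X$ is an induced subgraph of $S_{2,2,2}$.
\item Every component of $\Gamma-(X\cup Y)$ is a single edge.
\end{enumerate}

\begin{lemma}\label{lem:correct}
$\Gamma$ has an e.d. set if and only if $(U,{\cal E})$ has an exact cover.
\end{lemma}

\begin{proof}
We first show that no e.d. set $D$ contains a vertex $z\in X\cup Y$. The vertex $z$ has a neighbor $a\notin X\cup Y$. Let $ab$ be the component of $\Gamma-(X\cup Y)$ containing $a$. Then $b$ is on the side of $z$, and all its neighbors other than $a$ lie in $X\cup Y$. Hence $N(b)\subseteq N(z)$. So $z$ conflicts with all vertices of $N[b]$, and $z\notin D$.

Now let $D$ be any set disjoint from $X\cup Y$. It dominates each vertex of an unprimed gadget exactly once if and only if it contains exactly one vertex of each of the pairs $\{s,t\}$, $\{s,p_i\}$, $\{p_i,q_i\}$, $i=1,2$. This means that $D$ meets the gadget either in $\{s,q_1,q_2\}$ (the gadget is {\em on}) or in $\{t,p_1,p_2\}$ (it is {\em off}). The same holds for primed gadgets. Given this, $y_e$ is dominated exactly once if and only if the two gadgets of $e$ are in the same state. Given that as well, the number of vertices of $D$ dominating $u\in U$ is the number of hyperedges containing $u$ whose gadgets are on. So the e.d. sets of $\Gamma$ correspond to the exact covers.
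\qed
\end{proof}

\begin{lemma}\label{lem:subgraphs}
$\Gamma$ is chordal bipartite, and every induced subgraph $H\in{\cal S}$ of $\Gamma$ belongs to ${\cal H}$.
\end{lemma}

\begin{proof}
By (a) and (b), an induced cycle of length at least 6 meets both $X$ and $Y$. Its vertices in $X\cup Y$ induce a complete bipartite graph, which must be a subpath with at most three vertices. By (c), the rest of the cycle has at most two vertices, a contradiction.

If $H$ avoids $Y$ or $X$, then $H\in{\cal H}$ by (a) or (b). Otherwise, since $H$ is a forest, its vertices in $X\cup Y$ induce a star. Let $z$ be a center of this star, and let $H_0$ be the component of $H$ containing it. By (c), the other components of $H$ have at most two vertices. Each component of $H_0-(X\cup Y)$ also has at most two vertices, and exactly one edge joins it to the star. Hence $H_0$ arises from the star by attaching pendant paths with at most two vertices each. In particular, all its vertices are within distance 3 of $z$.

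If no vertex other than $z$ has degree 3 in $H_0$, then $H_0$ is an induced subgraph of $S_{3,3,3}$. Otherwise, the unique vertex of degree 3 in $H_0$ is a leaf of the star. Its leg through $z$ has length at most 4, and its other two legs have length at most 2. So $H_0$ is an induced subgraph of $S_{2,2,4}$. In both cases, $H\in{\cal H}$.
\qed
\end{proof}

Proposition~\ref{prop:notS}, Theorem~\ref{theo:X3C} and the last two lemmas give:

\begin{theorem}\label{theo:hard}
For every $H\notin{\cal H}$, ED is \NP-complete for $H$-free bipartite graphs. Moreover, ED is \NP-complete for $(P_8,S_{1,1,5})$-free chordal bipartite graphs.
\end{theorem}

\section{Efficient Domination without One Subdivided Claw}\label{sec:one}

\subsection{Graphs with few efficient dominating sets}

Part $(i)$ of the next lemma is due to Brandst\"adt and Mosca \cite{BraMos2019}, and our proof is a short version of theirs in terms of reduced sets. Part $(ii)$ is needed in Section~\ref{sec:many}.

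\begin{lemma}\label{lem:list}
All e.d. sets of a connected bipartite graph $G$ can be listed in polynomial time if
\begin{enumerate}[$(i)$]
\item $G$ is $S_{2,2,4}$-free, or
\item $G$ is $S_{1,3,3}$-free and nest-free.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that every e.d. set $D$ equals $C_{D'}$ for some $D'\subseteq D$ with $|D'|\le4$. It then suffices to try all sets of at most four vertices. Below, $R$ always refers to the current set $C_{D'}$. By Corollary~\ref{cor:guess}, we have to achieve $R=V$.

$(i)$: If $|D|=1$, take $D'=D$. Otherwise, some edge joins two different sets $N[d]$, $d\in D$, and neither of its ends is in $D$. This gives $d_A\in D\cap A$ and $d_B\in D\cap B$ such that $N[d_A]\cup N[d_B]$ is connected. Start with $D'=\{d_A,d_B\}$. While $R\ne V$, perform the following round: let $R_0$ be the component of $G[R]$ containing $d_A$ and $d_B$, choose $u\in N(R_0)\subseteq N(R)$, and add the dominator of $u$ to $D'$. In each round,
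\begin{equation}\label{eq:tail}
\mbox{there is no induced path $(u,v_1,v_2,v_3,v_4)$ with $v_1,\ldots,v_4\in R$,}
\end{equation}
since by Lemma~\ref{lem:reduced} $(ii)$ it would form an induced $S_{2,2,4}$ with the path of Lemma~\ref{lem:reduced} $(iv)$. If $u\in A$, then a shortest path from $u$ to $d_A$ in $G[R_0\cup\{u\}]$ has even length, and by (\ref{eq:tail}) this length is 2. So $u$ has a neighbor in $N(d_A)$.

Suppose that one round chooses $u\in A$ and a later round chooses $u'\in A$. Let $d$ be the dominator of $u$. When $u$ is chosen, $d$ is a free neighbor of $u$ and has a free neighbor $q$. As $N(d_A)\subseteq R$, the vertex $q$ has no neighbor in $N(d_A)$. When $u'$ is chosen, we have $u,d,q\in N[d]\subseteq R$ and $u'\notin R$. If $u$ and $u'$ have a common neighbor $y\in N(d_A)$, then $(u',y,u,d,q)$ is an induced path. Otherwise, let $y,y'\in N(d_A)$ be neighbors of $u$ and $u'$, respectively. Then $(u',y',d_A,y,u)$ is an induced path. Both cases contradict (\ref{eq:tail}) for $u'$. So at most one round chooses a vertex of $A$, and likewise for $B$. Hence $|D'|\le4$.

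$(ii)$: Let $D'$ consist of any one vertex of $D$, and suppose that $R\ne V$. Choose $u\in N(R)$, a neighbor $y\in R$ of $u$, and the fixed vertex $d$ with $y\in N[d]$. Since $u\notin R$, we have $y\ne d$. Take a path $(q,p,u,p',q')$ as in Lemma~\ref{lem:reduced} $(iv)$. As $G$ is nest-free, there are $y'\in N(d)\setminus N(u)$ and $r\in N(q)\setminus N(u)$. The vertices $u,q,d$ lie on one side, and $p,p',r,y,y'$ on the other. By Lemma~\ref{lem:reduced} $(ii)$, $q$ is adjacent to neither $y$ nor $y'$. Moreover, $p,p',r\in N[C^\circ]$ lie outside $R$, so they are not adjacent to $d$. Thus $[u;\,p';\,p,q,r;\,y,d,y']$ is an induced $S_{1,3,3}$, a contradiction.
\qed
\end{proof}

\subsection{Graphs without $S_{3,3,3}$}

Let $N^2[y]$ denote the set of vertices within distance 2 of $y$. The copy of $S_{3,3,3}$ in the next proof was already noticed in \cite{BraMos2019}.

\begin{lemma}\label{lem:ball}
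For each vertex $y$ of an $S_{3,3,3}$-free bipartite graph, one can compute in polynomial time a list of $O(n^3)$ sets that contains $D\cap N^2[y]$ for every e.d. set $D$.
\end{lemma}

\begin{proof}
Let $D\cap N[y]=\{d\}$. Call a vertex $v$ at distance 2 from $y$ {\em inner} if $N(v)\subseteq N(y)$, and {\em outer} otherwise. The only possible neighbor of an inner vertex $v$ in $D$ is $d$. Hence $v\in D$ if and only if $v$ is not adjacent to $d$.

Suppose that $D$ contains three outer vertices $d_1,d_2,d_3$. Choose $x_i\in N(d_i)\cap N(y)$ and $q_i\in N(d_i)\setminus N(y)$. The sets $N[d_i]$ are disjoint, and all $x_i$ and $q_i$ lie on one side. So $[y;\,x_1,d_1,q_1;\,x_2,d_2,q_2;\,x_3,d_3,q_3]$ is an induced $S_{3,3,3}$, a contradiction. Thus $D\cap N^2[y]$ is determined by $d$ and at most two outer vertices.
\qed
\end{proof}

The following decomposition is based on the path argument of Gy\'arf\'as \cite{Gyarfas1987}.

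\begin{lemma}\label{lem:tree}
For a connected $S_{3,3,3}$-free bipartite graph $G$, one can compute in polynomial time a tree decomposition with at most $n$ nodes and, for each node $t$, a set $Y_t$ of at most eight vertices with $\beta(t)\subseteq N[Y_t]$.
\end{lemma}

\begin{proof}
We process connected vertex sets recursively, starting with $V$. To process $K$, we select a nonempty set $Z_K\subseteq K$, create a node with bag $N(K)\cup Z_K$, and process the components of $G[K\setminus Z_K]$ as its children.

Any such selection yields a tree decomposition with at most $n$ nodes. Indeed, the sets $Z_K$ partition $V$. For a child $K'$ of $K$, the set $N(K')$ is contained in the bag of $K$, so the nodes whose bags contain a vertex $v\in Z_K$ form a subtree with root $K$. Each edge lies in the bag of the node at which the last of its ends is selected.

For the root we select $Z_V=N[v_1]$, where $v_1$ is arbitrary. If $|K|=1$, we select $Z_K=K$. In both cases the bag is the closed neighborhood of one vertex. Every other set $K$ will come with a path $P=(v_1,\ldots,v_m)$ and a vertex $v\in N(K)$ such that
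\begin{equation}\label{eq:inv}
K\mbox{ is a component of }G-N[P],\mbox{ and }(v_1,\ldots,v_m,v)\mbox{ is an induced path.}
\end{equation}
Note that then $N(K)\subseteq N(P)$. For a child $K$ of the root, take $P=(v_1)$ and any $v\in N(K)$. We distinguish two cases.

\smallskip\noindent
{\em Case 1: Every vertex of $N(K)$ has a neighbor among the first three or the last three vertices of $P$.}
Select $Z_K=K\cap N(v)$. These at most six vertices and $v$ form a suitable set $Y_t$ of size at most seven. Since $K$ is connected, each child $K'$ has a neighbor $v'\in Z_K$. The path $(v_1,\ldots,v_m,v)$ and the vertex $v'$ satisfy (\ref{eq:inv}) for $K'$.

\smallskip\noindent
{\em Case 2: Some $z\in N(K)$ has all its neighbors on $P$ among $v_4,\ldots,v_{m-3}$.}
Select $Z_K=K\cap N(z)$. Say $z\in A$. We claim that $Z_K=K\cap B$. If not, then since $K$ is connected, it contains a path $(b,a,b')$ with $zb\in E$ and $zb'\notin E$. Let $v_i$ and $v_j$ be the first and the last neighbor of $z$ on $P$. We obtain the induced $S_{3,3,3}$
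\[
\begin{array}{ll}
{[v_i;\,v_{i-1},v_{i-2},v_{i-3};\,v_{i+1},v_{i+2},v_{i+3};\,z,b,a]}&\quad\mbox{if }i=j,\\[2pt]
{[z;\,v_i,v_{i-1},v_{i-2};\,v_j,v_{j+1},v_{j+2};\,b,a,b']}&\quad\mbox{if }i<j.
\end{array}
\]
In the second line we use $j\ge i+2$, which holds because $G$ is bipartite. This proves the claim.

Consequently, all children of a set in Case 2 are single vertices and need no path. It also follows that the parent of $K$ is the root or falls under Case 1. Its bag contains $N(K)$. Adding $z$ to the set of at most seven vertices chosen for the parent gives a suitable set for $K$.
\qed
\end{proof}

\begin{theorem}\label{theo:S333}
WED is solvable in polynomial time for $S_{3,3,3}$-free bipartite graphs.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. Take the decomposition of Lemma~\ref{lem:tree} and put $\gamma(t)=N[\beta(t)]$. The bags $\gamma(t)$ form a tree decomposition of $G^2$. Indeed, two conflicting vertices lie in a common set $N[u]$, hence in a common bag. Moreover, $v\in\gamma(t)$ if and only if $\beta(t)$ meets the connected set $N[v]$, and these nodes $t$ form a subtree.

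We have $\gamma(t)\subseteq\bigcup_{y\in Y_t}N^2[y]$. Combining the lists of Lemma~\ref{lem:ball}, we compute a list ${\cal L}_t$ of $O(n^{24})$ subsets of $\gamma(t)$ that contains $D\cap\gamma(t)$ for every e.d. set $D$. We discard the members that are not independent in $G^2$. Let ${\cal I}$ be the family of all $I\subseteq V$ with $I\cap\gamma(t)\in{\cal L}_t$ for all $t$. It consists of independent sets of $G^2$ and contains every e.d. set.

For $J\in{\cal L}_t$, we compute from the leaves to the root
\[
f(t,J)=\omega(J)+\sum_{s\mbox{\scriptsize\ child of }t}\ \max_{\substack{J'\in{\cal L}_s\\ J'\cap\gamma(t)=J\cap\gamma(s)}}\bigl(f(s,J')-\omega(J\cap J')\bigr),
\]
where $\max\emptyset=-\infty$. The members of ${\cal I}$ correspond to the choices of one set from each list such that the sets at adjacent nodes agree on the intersection of their bags. So the largest value at the root is the maximum $\omega$-weight in ${\cal I}$, and backtracking finds a set $I$ attaining it, unless ${\cal I}=\emptyset$. By Lemma~\ref{lem:square}, either this yields an e.d. set of minimum cost or $G$ has no e.d. set.
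\qed
\end{proof}

\section{Efficient Domination without Many Subdivided Claws}\label{sec:many}

A nonempty reduced set $C$ is {\em $F$-thin} if both $G[A\cup C^\circ]$ and $G[B\cup C^\circ]$ are $F$-free. We first show that, in an $\ell F$-free graph, guessing a bounded number of solution vertices produces an $F$-thin set. Then we solve WED inside such a set.

The next proof combines linear programming duality with $\varepsilon$-nets, as in \cite{AloBriKieKosWin2006,AloKle1992}. Its first step is analogous to the bound on fractional domination in digraphs of bounded independence number in \cite{HarLeNewTho2017}.

\begin{lemma}\label{lem:hit}
Let $F$ be a connected bipartite graph with $f\ge2$ vertices, and let $\ell\ge1$. There is a constant $\kappa=\kappa(F,\ell)$ such that every $\ell F$-free bipartite graph has a set $W$ of at most $\kappa$ vertices with the following property: for every induced copy $Q$ of $F$, both $Q\cap A$ and $Q\cap B$ contain a vertex with a neighbor in $W$.
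\end{lemma}

\begin{proof}
Let ${\cal Q}$ be the family of induced copies of $F$. We may assume that ${\cal Q}\neq\emptyset$, so $\ell\ge2$. Say that $b\in B$ {\em sees} $Q\in{\cal Q}$ if $b$ has a neighbor in $Q\cap A$. By symmetry, it suffices to find a bounded number of vertices of $B$ that together see all copies.

Let $\mu$ be any probability distribution on ${\cal Q}$, and draw $Q_1,\ldots,Q_\ell$ independently from $\mu$. Since $G$ is $\ell F$-free, two of them share a vertex or are joined by an edge. As $F$ has no isolated vertex, in both cases there are $i\ne j$ and an edge $ab$ with $a\in Q_j\cap A$ and $b\in Q_i\cap B$. By symmetry of the indices, the probability that some vertex of $Q_1$ sees $Q_2$ is at least $1/\ell^2$. Fixing the best value of $Q_1$ and then its best vertex, we find $b\in B$ that sees a family of copies of $\mu$-measure at least $1/(\ell^2f)$.

This holds for every $\mu$. By the minimax theorem, there is a probability distribution $\nu$ on $B$ such that, for each $Q\in{\cal Q}$, the vertices seeing $Q$ have $\nu$-measure at least $1/(\ell^2f)$. Put $h=\ell f$. Then each $Q$ contains a vertex $a\in A$ with $\nu(N(a))\ge1/h^2$.

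The hypergraph $(B,\{N(a)\mid a\in A\})$ shatters no set $Z$ of size $h$. Otherwise, let $A',B'$ be the sides of $\ell F$ and let $\varphi:A'\cup B'\to Z$ be a bijection. For each $a\in A'$, choose $v_a\in A$ with $N(v_a)\cap Z=\varphi(N_{\ell F}[a])$. The vertices $v_a$ are distinct, and together with $\varphi(B')$ they induce $\ell F$, a contradiction.

By Theorem~\ref{theo:net}, some set of at most $k(h,1/h^2)$ vertices of $B$ meets every set $N(a)$ of measure at least $1/h^2$. These vertices see all copies. So we can take $\kappa=2k(h,1/h^2)$.
\qed
\end{proof}

\begin{corollary}\label{cor:thin}
For $F$, $\ell$ and $\kappa$ as in Lemma~\ref{lem:hit}, every e.d. set $D$ of an $\ell F$-free bipartite graph has a subset $D'$ with $|D'|\le\kappa$ such that $C_{D'}$ is $F$-thin.
\end{corollary}

\begin{proof}
Let $D'$ be the set of dominators of the vertices of $W$, and let $C=C_{D'}$. Then $W\subseteq R$, so no free vertex has a neighbor in $W$. Hence every induced copy of $F$ has a vertex in $A\setminus C^\circ$ and a vertex in $B\setminus C^\circ$.
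\qed
\end{proof}

From now on, let $F\in\{S_{2,2,2},S_{1,3,3}\}$ and let $C$ be $F$-thin. The components of $G[C^\circ]$ are called {\em cells}. By Lemma~\ref{lem:reduced} $(i)$--$(iii)$, every cell $K$ has at least two vertices, $G[K]$ is nest-free, and $C(v)\subseteq K$ for all $v\in K$. A cell is {\em small} if it has two vertices, and {\em large} otherwise. A large cell has minimum degree at least 2, since a leaf and another neighbor of its neighbor would have nested neighborhoods. A {\em link} is a vertex with neighbors in two different cells. Links do not belong to $C$.

\begin{lemma}\label{lem:link}
If a link $x$ has a neighbor in a large cell $K$, then in every e.d. set $D\subseteq C$, the dominator of $x$ belongs to $K$.
\end{lemma}

\begin{proof}
Say $x\in A$. Let $p$ be a neighbor of $x$ in another cell, and let $q$ be a neighbor of $p$ in that cell. Neither $p$ nor $q$ has a neighbor in $K$. All subgraphs found below lie in $G[A\cup C^\circ]$.

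We claim that $x$ is adjacent to all of $K\cap B$. If not, then $K$ contains a path $(b,a,b')$ with $xb\in E$ and $xb'\notin E$. Since $G[K]$ is nest-free, $K$ contains vertices
\[
a'\in N(b')\setminus N(b),\qquad a''\in N(b)\setminus N(b'),\qquad b''\in N(a'')\setminus N(a).
\]
Then $[b;\,a'';\,a,b',a';\,x,p,q]$ is an induced $S_{1,3,3}$. We also find an induced $S_{2,2,2}$. If $xb''\notin E$, take $[b;\,a,b';\,a'',b'';\,x,p]$. If $xb''\in E$, then Lemma~\ref{lem:reduced} $(iv)$ gives an induced path $(r,b,x,b'',r')$ with $r,r'\in K$, and we take $[x;\,b,r;\,b'',r';\,p,q]$. For either choice of $F$ this is a contradiction, and the claim follows.

It remains to show that $D$ meets $K\cap B$. Otherwise, each vertex of $K\cap A$ is its own dominator. Then each vertex of $K\cap B$ has at least two neighbors in $D$, which is impossible.
\qed
\end{proof}

\begin{lemma}\label{lem:small}
Assume that no link has a neighbor in a large cell, and let $M$ be the union of the small cells.
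\begin{enumerate}[$(i)$]
\item If $F=S_{2,2,2}$ and there is an exact set for $M$, then $G^2[M]$ is bipartite.
\item If $F=S_{1,3,3}$, then $G^2[M]$ is the line graph of a multigraph that can be constructed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in M$, let $\bar c$ be the other vertex of its cell. By the assumption and Lemma~\ref{lem:reduced} $(i)$, we have $C(u)\subseteq M$ and $|C(u)|\ge2$ for all $u\in N[M]$. Two distinct vertices of $M$ conflict if and only if they lie in a common set $C(u)$, $u\in N[M]$. For $u\in M$, this set is $\{u,\bar u\}$. For $u\in N(M)$, its vertices lie on one side, and hence in different cells.

$(i)$: Three distinct vertices $p_1,p_2,p_3\in C(u)$ would give the induced $S_{2,2,2}$ $[u;\,p_1,\bar p_1;\,p_2,\bar p_2;\,p_3,\bar p_3]$, in which only $u$ is not free. Since $C$ is $F$-thin, this is impossible. Thus the sets $C(u)$, $u\in N[M]$, are precisely the edges of $G^2[M]$. An exact set contains exactly one end of each of them, so it defines a bipartition.

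$(ii)$: Let $x,x'\in N(M)$ be neighbors of $c\in M$, and suppose that $C(x)\ne C(x')$. By Lemma~\ref{lem:reduced} $(v)$, there are $p\in C(x)\setminus C(x')$ and $p'\in C(x')\setminus C(x)$. The vertices $c,p,p'$ are distinct and lie on one side, so they belong to three different cells. Hence $[c;\,\bar c;\,x,p,\bar p;\,x',p',\bar p']$ is an induced $S_{1,3,3}$. Its only vertices outside $C^\circ$ are $x$ and $x'$, and they lie on the same side. This is impossible since $C$ is $F$-thin.

So each $c\in M$ lies in at most two different sets $C(u)$, one of which is its cell. Create one node for each of the different sets $C(u)$, $u\in N[M]$. Represent $c$ by an edge between the two sets containing it or, if there is only one, by an edge between that set and a new node. Two of these edges share a node if and only if the corresponding vertices conflict.
\qed
\end{proof}

These lemmas lead to the following algorithm, for fixed $\ell$ and $\kappa=\kappa(F,\ell)$.

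\begin{algo}\label{algo:many}\normalfont\ \\
\textbf{Input:} An $\ell F$-free bipartite graph $G$ with costs $w$, where $F\in\{S_{2,2,2},S_{1,3,3}\}$.\\
\textbf{Output:} An e.d. set of minimum cost, or the answer that none exists.
\begin{enumerate}[(1)]
\item \textbf{For All} $D'\subseteq V$ with $|D'|\le\kappa$
\begin{enumerate}[(a)]
\item Set $C:=C_{D'}$. If $C$ is empty or not $F$-thin, go to the next $D'$.
\item \textbf{While} a link $x$ has a neighbor in a large cell $K$, set $C:=\red\bigl(C\setminus(N(x)\setminus K)\bigr)$. If $C$ becomes empty, go to the next $D'$.
\item For each large cell $K$, list the e.d. sets of $G[K]$, and let $I_K$ be a cheapest one that is exact for $K$ in $G$. If there is none, go to the next $D'$.
\item Let $M$ be the union of the small cells. If $F=S_{2,2,2}$ and $G^2[M]$ is not bipartite, go to the next $D'$. Otherwise, compute an independent set $I_M$ of $G^2[M]$ of maximum $\omega$-weight.
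\item If $I_M$ is exact for $M$, record the set $(C\setminus C^\circ)\cup I_M\cup\bigcup_K I_K$.
\end{enumerate}
\item Return a cheapest recorded set. If there is none, answer that $G$ has no e.d. set.
\end{enumerate}
\end{algo}

\begin{theorem}\label{theo:many}
For every fixed $\ell$, Algorithm~\ref{algo:many} solves WED in polynomial time for $\ell S_{2,2,2}$-free and for $\ell S_{1,3,3}$-free bipartite graphs.
\end{theorem}

\begin{proof}
By Corollaries~\ref{cor:guess} and~\ref{cor:thin}, every e.d. set lies in one of the sets $C$ that pass step (a). So it suffices to show that steps (b)--(e) record a cheapest e.d. set inside $C$ if there is one, and record nothing otherwise.

By Lemma~\ref{lem:link} and (\ref{eq:red}), step (b) loses no e.d. set. Each iteration deletes a vertex, since $x$ has a neighbor in a second cell. A vertex that is free after an iteration was free before it, so $C$ remains $F$-thin as long as it is nonempty.

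After step (b), the sets $R$, $N[M]$ and $N[K]$, for the large cells $K$, partition $V$. The closed neighborhoods of the fixed vertices partition $R$. Hence $D\subseteq C$ is an e.d. set if and only if it contains all fixed vertices, $D\cap M$ is exact for $M$, and $D\cap K$ is exact for $K$ for each large cell $K$. These parts can be optimized separately. An exact set for $K$ is an e.d. set of $G[K]$, so step (c) is correct. Steps (d) and (e) are correct by Lemmas~\ref{lem:square} and~\ref{lem:small}.

There are $O(n^\kappa)$ sets $D'$. Step (a) is polynomial since $F$ has at most eight vertices, and step (b) has at most $n$ iterations. Every cell is connected, nest-free and $F$-free, and $S_{2,2,2}$-free graphs are $S_{2,2,4}$-free. So step (c) is polynomial by Lemma~\ref{lem:list}. By Lemma~\ref{lem:small}, step (d) solves MWIS on a bipartite graph or on the line graph of a given multigraph.
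\qed
\end{proof}

We can now combine all cases.

\begin{theorem}\label{theo:main}
Let $H$ be a graph. If $H$ is an induced subgraph of $S_{2,2,4}+\ell P_2$, $S_{3,3,3}+\ell P_2$, $\ell S_{2,2,2}$ or $\ell S_{1,3,3}$ for some $\ell$, then WED is solvable in polynomial time for $H$-free bipartite graphs. Otherwise, ED is \NP-complete for $H$-free bipartite graphs.
\end{theorem}

\begin{proof}
If $H$ is an induced subgraph of $H'$, then $H$-free graphs are $H'$-free. So for the first statement it suffices to consider the four graphs named. The first two are handled by Lemma~\ref{lem:list} $(i)$, applied to each component of the input, and by Theorem~\ref{theo:S333}, each followed by $\ell$ applications of Lemma~\ref{lem:P2}. The other two are handled by Theorem~\ref{theo:many}. The second statement is Theorem~\ref{theo:hard}.
\qed
\end{proof}

\begin{corollary}
For all fixed $k,\ell\ge1$, ED on $\ell P_k$-free bipartite graphs is solvable in polynomial time if $k\le7$, and \NP-complete if $k\ge8$. On $S_{1,1,k}$-free bipartite graphs, it is solvable in polynomial time if $k\le4$, and \NP-complete if $k\ge5$.
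\end{corollary}

\section{Conclusion}

The table shows what Theorem~\ref{theo:main} says near the border between the two cases. Here pol. stands for a polynomial algorithm for WED on $H$-free bipartite graphs, and \NP-c. for \NP-completeness of ED. Entries with a reference follow from results published or announced earlier.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{|c||c|c|c|c|}
\hline
$F$ & $H=F$ & $H=F+\ell P_2$ & $H=F+P_3$ & $H=\ell F$, $\ell\ge2$\\
\hline\hline
$P_7$ & pol. \cite{BraMos2019} & pol. \cite{BraGia2014,BraMos2019} & pol. & pol.\\
\hline
$S_{2,2,2}$ & pol. \cite{BraMos2019} & pol. \cite{BraGia2014,BraMos2019} & pol. & pol.\\
\hline
$S_{1,3,3}$ & pol. \cite{BraMosS133} & pol. \cite{BraGia2014,BraMosS133} & pol. & pol.\\
\hline
$S_{2,2,4}$ & pol. \cite{BraMos2019} & pol. \cite{BraGia2014,BraMos2019} & \NP-c. & \NP-c.\\
\hline
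$S_{3,3,3}$ & pol. & pol. & \NP-c. & \NP-c.\\
\hline
$P_8$, $S_{1,1,5}$ & \NP-c. & \NP-c. & \NP-c. & \NP-c.\\
\hline
\end{tabular}
\end{center}

We have not optimized the running times. The exponent in Theorem~\ref{theo:S333} is large, and the one in Theorem~\ref{theo:many} grows with $\ell$. We do not know whether this growth can be avoided.

\end{document}
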